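\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,xspace}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{eight}{Graph $G_\text{eight}$}
\newtheorem*{gadget}{Block Gadget}

\newcommand{\alg}{\textsc{Alg}\xspace}
\newcommand{\opt}{\textsc{Opt}\xspace}
\newcommand{\Geight}{G_\text{eight}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\tikzset{vtx/.style={circle,fill,inner sep=1.8pt},
         leg/.style={line width=3.5pt,gray!65}}

\title{Simplified Lower Bound for\\ Competitive Graph Exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
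\maketitle

\begin{abstract}
We give a short, self-contained proof that no deterministic algorithm explores undirected, edge-weighted planar graphs with a competitive ratio below~$4$.
This implies the lower bound of~$\frac{10}{3}$ by Birx, Disser, Hopp and Karousatou [TCS'21] and matches the best known bound, due to Balig\'acs [arXiv'26].
The proof uses one recursive gadget with a single entry and a single exit, and its analysis is an induction on one inequality.
The resulting graphs are series-parallel and have positive integer weights.
\end{abstract}

\section{Introduction}

In online graph exploration, an agent is placed at a vertex, the \emph{origin}, of a connected, undirected, edge-weighted graph that it does not know.
On its first visit to a vertex it learns the incident edges, their weights, and the identifiers of their other endpoints.
It has to visit every vertex and come back to the origin, paying the weight of an edge each time it uses that edge.
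For an algorithm \alg and a graph~$G$ with a given origin, let $\alg(G)$ be the total cost of the agent and let $\opt(G)$ be the cost of a cheapest closed walk through all vertices.
The competitive ratio of \alg is the supremum of $\alg(G)/\opt(G)$.

The model goes back to Kalyanasundaram and Pruhs~\cite{KP}.
Dobrev et al.~\cite{DKM} proved a lower bound of~$2.5$ for deterministic algorithms.
Birx et al.~\cite{BDHK} raised it to~$\frac{10}{3}$, and Balig\'acs~\cite{Bal} recently refined and streamlined their construction to obtain~$4$.
All three bounds hold for planar graphs, on which a ratio of~$16$ is achievable~\cite{KP,MMS}.

\paragraph*{Our Results.}

We reprove the main theorem of Birx et al., with $4$ in place of~$\frac{10}{3}$, by a simpler construction (Theorem~\ref{thm:four}).

The gadgets of~\cite{BDHK,Bal} make the agent leave an unvisited vertex behind, and later lead it back there along a heavy \emph{return edge} that looks like the way forward.
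To this end, one edge drops the agent in the middle of a path, while a second edge lets the optimum enter that path at its end.
The adversary must then cope with an agent that abandons a half-built gadget and comes back through the other edge.
Birx et al.\ work with four types of gadgets and treat the lowest and highest levels of the recursion separately.
Balig\'acs first reduces the problem to a variant with five modified rules.
Both arrange their gadgets in a long chain of cycles.

Our gadget starts three paths at one vertex.
Once the agent has gone far enough along one of them, the other two are closed into a loop through an unvisited vertex.
The optimum simply walks around this loop, so it needs no entrance of its own.
Hence a gadget under construction is attached to the rest of the graph at a single vertex, and whatever the agent does outside is irrelevant to it.
One type of gadget suffices, we argue directly in the original model, and two cycles replace the chain.

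The new step is this use of the loop inside the gadget, with a weight for the return edge that keeps the recursion from losing length.
The other ingredients are borrowed.
Recursive blocks and return edges come from~\cite{DKM,BDHK}.
Trading the cost of a first traversal against that of a second is done on the top level in~\cite{BDHK}, and tracking this tradeoff through the recursion is a key idea of~\cite{Bal}.
Growing indistinguishable paths and connecting them afterwards goes back to Miyazaki et al.~\cite{MMO}.
Our outer graph combines the three-way junction of the chain in~\cite{BDHK} with the tadpole argument of~\cite{MMO,BFMW}.

\paragraph*{Related Work.}

On general graphs with $n$ vertices, the nearest-neighbor rule has ratio $\Theta(\log n)$~\cite{RSL}, and a recent preprint of Balig\'acs, Coester and Zbysi\'nski~\cite{BCZ} presents an algorithm with constant ratio.
Constant ratios were known earlier for graphs of bounded genus or with a bounded number of distinct weights~\cite{MMS}, and for graphs excluding a fixed minor~\cite{BDHS}.
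The best possible ratio is~$2$ on unweighted graphs~\cite{MMO} and on tadpole graphs~\cite{BFMW}.
On cactus graphs it is at most $\frac52+\sqrt2\approx 3.91$~\cite{Fri}.

\paragraph*{Outline.}

Section~\ref{sec:two} introduces blocks and arranges them in a graph where the agent has to traverse them twice and the optimum only once.
With single edges as blocks, this gives a bound of~$2$.
Section~\ref{sec:four} builds blocks for which the same graph gives~$4$.
Section~\ref{sec:conclusion} comments on the scope of the result.

\section{Lower Bound of \texorpdfstring{$2$}{2}}\label{sec:two}

Fix a deterministic exploration algorithm \alg.
We build the graph while the agent moves: whenever it enters a vertex for the first time, we \emph{answer} with the edges at that vertex.
If all answers agree with the final graph~$G$, then \alg repeats the same walk when it is run on~$G$.
We first prove the following known bound~\cite{MMO}, in a form that can be reused.

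\begin{theorem}\label{thm:two}
For each $\varepsilon>0$, some series-parallel graph $G$ satisfies $\alg(G)\ge(2-\varepsilon)\cdot\opt(G)$.
\end{theorem}

Here, a graph with two terminals is \emph{series-parallel} if it can be obtained from single edges by series and parallel compositions.
Such graphs are connected and planar.

\subsection{Blocks and Legs}

\begin{definition}[Block]
A \emph{block} $B$ is a simple series-parallel graph with positive integer weights, whose terminals are called \emph{entry} and \emph{exit}.
Its \emph{length} $d(B)$ is the distance between them.
By $\opt(B)$ we denote the cost of a cheapest walk from the entry to the exit that visits all vertices of~$B$.
\end{definition}

\begin{definition}[Block Strategy]
A \emph{block strategy} consists of a finite set of blocks, up to renaming vertices, and a rule for answering an agent that starts at the entry and walks arbitrarily.
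The block is \emph{open} until the rule declares the vertex just entered to be the exit.
While it is open, the answers must agree with some member of the set whose exit is unvisited.
When the rule declares the exit, it commits to a member $B$ that has this exit and agrees with all answers.
The block is then \emph{completed}, and $\alg(B)$ denotes the cost of the agent's walk up to this moment.
\end{definition}

A completed block may still have unvisited vertices.
We may also \emph{freeze} an open block at any time, that is, commit to a member of the set that agrees with the answers and has an unvisited exit.
A frozen block never counts as completed.
Inside completed and frozen blocks, all later answers follow the chosen graph.
The \emph{trivial strategy} presents one edge of weight~$1$, so that $\alg(B)=\opt(B)=d(B)=1$.

Now fix a block strategy $\cS$ and an integer $x\ge1$.
Let
\[
K=K(\cS):=1+\max_B\opt(B),
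\]
where $B$ ranges over the blocks of~$\cS$. Note that $K$ does not depend on~$x$.

\begin{definition}[Leg]
A \emph{leg} is a sequence of blocks in which the exit of each is the entry of the next.
Each block is built by its own copy of~$\cS$, using fresh identifiers.
The \emph{length} of the leg is the total length of its completed blocks, and its \emph{tip} is the exit of its last block.
To \emph{start} a leg at a newly visited vertex, we open a block with that entry.
Whenever the agent completes the last block, we open another one at its exit, unless the leg now has length at least~$x$.
In that case the leg is \emph{full}.
\end{definition}

An open block will always meet the rest of the graph in its entry only.
Thus the agent's moves inside it form a walk from the entry, and this is the walk that its copy of $\cS$ answers.
As $\cS$ has finitely many blocks, all connected and with $1\le d(B)<K$, we have the following.

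\begin{observation}\label{obs:leg}
A leg has at most $x$ blocks and hence a bounded number of vertices.
If it has an open block, the agent's walk can be continued until the leg is full.
The length of a full leg lies between $x$ and $x+K$.
\end{observation}

The next lemma says that a walk in a tree pays twice for everything except the way to its current position.

\begin{lemma}\label{lem:tree}
Suppose that the graph built so far consists only of legs, each started at the agent's initial vertex~$s$ or at the tip of a full leg.
Suppose that the agent has just made a leg full by entering its tip~$p$.
Let $\cC$ be the set of completed blocks, and let $\ell$ be the total length of the legs leading from $s$ to~$p$.
Then the agent has paid at least
\[
\sum_{C\in\cC}\bigl(\alg(C)+d(C)\bigr)-\ell .
\]
\end{lemma}

\begin{proof}
The blocks are edge-disjoint and arranged like the edges of a tree rooted at~$s$.
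Inside each $C\in\cC$, the agent paid $\alg(C)$ until it first reached the exit.
If $C$ is not on the way from $s$ to~$p$, the agent later had to walk back through $C$ from exit to entry in order to reach~$p$, paying at least $d(C)$ more.
The other blocks in $\cC$ have total length~$\ell$.
\end{proof}

\subsection{Analysis}

We arrange five legs in a figure eight (see Figure~\ref{fig:eight}).

\begin{eight}\leavevmode
\begin{enumerate}
\item Start two legs at the origin $o$.
\item When one of them becomes full, call it $P_1$ and call its tip~$v$.
Start three legs at~$v$. The other leg at~$o$, called $P_0$, keeps growing as well.
\item When a second leg becomes full, name the legs started at $v$ as $P_2,P_3,P_4$ so that this second full leg is $P_0$ or~$P_2$.
Freeze the three open blocks.
Join the tips of $P_0$ and $P_2$ by an edge of weight~$1$, and likewise the tips of $P_3$ and~$P_4$.
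\end{enumerate}
\end{eight}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\node[vtx,label=left:$o$] (o) at (0,0) {};
\node[vtx,label=above:$v$] (v) at (5.5,0) {};
\node[vtx] (a) at (1.3,-1) {};
\node[vtx] (b) at (2.2,-1) {};
\node[vtx] (c) at (8.5,0.45) {};
\node[vtx] (e) at (8.5,-0.45) {};
\draw[leg] (o) to[bend left=38] node[above,black] {$P_1$} (v);
\draw[leg] (o) to[bend right=25] node[below left,black] {$P_0$} (a);
\draw[leg] (v) to[bend left=20] node[below,black] {$P_2$} (b);
\draw[leg] (v) to[bend left=30] node[above,black] {$P_3$} (c);
\draw[leg] (v) to[bend right=30] node[below,black] {$P_4$} (e);
\draw (a) -- node[below] {$1$} (b);
\draw (c) -- node[right] {$1$} (e);
\end{tikzpicture}
\caption{The graph $\Geight$. Thick lines are legs and thin lines are edges. The leg $P_1$ and one of $P_0,P_2$ are full.}
\label{fig:eight}
\end{figure}

Edges are attached only to unvisited vertices or to the vertex just being entered, so no answer is contradicted.
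Moreover, Step~3 is reached.
Indeed, by Observation~\ref{obs:leg}, the answers at any earlier time agree with a possible outcome that still has unvisited vertices.
So \alg must keep visiting new vertices, and there are only boundedly many.
The graph is series-parallel: it consists of two parallel branches from $o$ to~$v$, followed by two parallel branches from $v$ to the tip of~$P_3$.

\begin{lemma}\label{lem:eight}
Let $\rho>0$, and suppose that $\cS$ guarantees $\alg(B)+d(B)\ge\rho\cdot\opt(B)$ whenever a block $B$ is completed.
Then $\opt(\Geight)\ge x$ and
\[
\alg(\Geight)\ge\rho\cdot\opt(\Geight)-(3\rho+2)K .
\]
In particular, $\alg(\Geight)/\opt(\Geight)\ge\rho-(3\rho+2)K/x$.
\end{lemma}

\begin{proof}
Consider the moment at which the second leg becomes full, and let $p$, $\cC$ and $\ell$ be as in Lemma~\ref{lem:tree}.
The tip of $P_3$ is unvisited, so the agent still has to walk from $p$ to~$v$ and, later, from $v$ to~$o$.
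Both ways around the cycle from $v$ to $o$ contain a full leg, so the second walk costs at least~$x$.
This also shows $\opt(\Geight)\ge x$.

If $P_0$ is full, then $\ell\le x+K$.
If $P_2$ is full, then $\ell\le 2x+2K$, and the walk from $p$ to $v$ costs at least $x$ too, since it passes through $P_2$ or~$P_1$.
In both cases the agent has at least $\ell-2K$ left to pay.
By Lemma~\ref{lem:tree},
\[
\alg(\Geight)\ge\sum_{C\in\cC}\bigl(\alg(C)+d(C)\bigr)-2K\ge\rho\sum_{C\in\cC}\opt(C)-2K .
\]
The optimum can follow the figure eight once, using an optimal walk or its reverse in every block.
The three frozen blocks and the two added edges cost at most $3K$ together.
Hence $\opt(\Geight)\le\sum_{C\in\cC}\opt(C)+3K$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Lemma~\ref{lem:eight} to the trivial strategy, with $\rho=2$ and $x$ large.
\end{proof}

\section{Recursive Construction: Lower Bound of \texorpdfstring{$4$}{4}}\label{sec:four}

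It remains to find block strategies that satisfy the hypothesis of Lemma~\ref{lem:eight} with $\rho$ close to~$4$.
We build blocks out of legs of smaller blocks.
Each such step adds about $w$ to $\opt$ and at least $4w$ to $\alg+d$, where $w$ is the weight of a new edge, and it loses no length.
Repeating it gives the main result.

\begin{theorem}\label{thm:four}
For each deterministic algorithm \alg and each $\varepsilon>0$, some series-parallel, and hence planar, graph $G$ with positive integer weights satisfies
\[
\alg(G)\ge(4-\varepsilon)\cdot\opt(G).
\]
\end{theorem}

\subsection{Recursive Block Strategy}

Given a block strategy $\cS$ and an integer $x\ge1$, we define a new block strategy $\cS[x]$ as follows (see Figure~\ref{fig:block}).
Legs and the constant $K$ refer to $\cS$ and~$x$.

\begin{gadget}\leavevmode
\begin{enumerate}
\item Start three legs at the entry $s$.
\item When one of them becomes full, call its tip $h$ and its length~$y$.
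Freeze the open blocks of the other two legs.
Let $u,u'$ be the tips of these legs and $z,z'$ their lengths, where $z\le z'<x\le y$.
Add a new vertex $r$, joined to $u$ and $u'$ by edges of weight~$1$, and a new vertex~$t$, the exit.
Add the \emph{return edge} $hr$ and the \emph{exit edge} $ht$, both of weight
\[
w:=y+z .
\]
\item At $h$, the agent sees two edges of weight $w$ leading to two fresh identifiers.
Decide which of them is $r$ only when the agent first enters one of $u,u',r,t$.
If it arrives along one of these two edges, make that edge the return edge. Otherwise decide arbitrarily.
\end{enumerate}
\end{gadget}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\node[vtx,label=above:{entry $s$}] (s) at (0,0) {};
\node[vtx,label=above:$h$] (h) at (5.5,0) {};
\node[vtx,label=above:{exit $t$}] (t) at (10,0) {};
\node[vtx,label=right:$u$] (u) at (1.1,-1.4) {};
\node[vtx,label=below:$u'$] (up) at (-0.3,-2.2) {};
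\node[vtx,label=below:$r$] (r) at (0.8,-2.2) {};
\draw[leg] (s) -- node[above,black] {$y$} (h);
\draw[leg] (s) to[bend left=20] node[right,black] {$z$} (u);
\draw[leg] (s) to[bend right=55] node[left,black] {$z'$} (up);
\draw (u) -- node[left] {$1$} (r);
\draw (up) -- node[below] {$1$} (r);
\draw (r) to[bend right=20] node[below right] {return edge, $w$} (h);
\draw (h) -- node[above] {exit edge, $w$} (t);
\end{tikzpicture}
\caption{A block of $\cS[x]$, with legs labeled by their lengths. The optimum walks around the loop before it goes to~$h$. The agent reaches $h$ first and has to come back to the loop.}
\label{fig:block}
\end{figure}

This is a block strategy.
By Observation~\ref{obs:leg}, it has finitely many outcomes, and the answers given before Step~2 agree with one of them.
Step~2 attaches edges only to unvisited vertices and to the vertex $h$ just being entered.
The decision in Step~3 affects only the answers at $u,u',r,t$, so it can be postponed as described.
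Finally, every outcome is series-parallel: the two parallel branches from $s$ to~$r$, followed by the return edge, are parallel to the full leg, and the exit edge follows in series.

\subsection{Analysis of the Recursive Costs}

\begin{lemma}\label{lem:block}
Let $B$ be a completed block of $\cS[x]$, and let $\cC$ be the set of completed blocks in its three legs. Then
\begin{gather}
\sum_{C\in\cC}d(C)\le d(B)\le 2w,\label{eq:d}\\
\opt(B)\le\sum_{C\in\cC}\opt(C)+w+2K,\label{eq:opt}\\
\alg(B)+d(B)\ge\sum_{C\in\cC}\bigl(\alg(C)+d(C)\bigr)+4w.\label{eq:alg}
\end{gather}
\end{lemma}

\begin{proof}
A path from $s$ to $h$ either runs through the full leg, of length~$y$, or uses the return edge, of weight $w\ge y$.
Since $h$ is the only neighbor of~$t$, we get $d(B)=y+w\le2w$.
The blocks in $\cC$ have total length $y+z+z'=w+z'\le w+y$. This proves~\eqref{eq:d}.

For~\eqref{eq:opt}, walk around the loop $s,u,r,u',s$, then along the full leg to~$h$, and then to~$t$, using an optimal walk or its reverse in every block.
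Each of the two frozen blocks costs at most $K$ together with the edge from its exit to~$r$.

For~\eqref{eq:alg}, Lemma~\ref{lem:tree} shows that the agent has paid at least $\sum_{C\in\cC}(\alg(C)+d(C))-y$ when it first enters~$h$.
At that time the set $U=\{u,u',r\}$ is unvisited, and by Step~3 the agent enters $U$ before it enters~$t$.
Every path between $h$ and $U$ either uses the return edge, or runs through the full leg and through all completed blocks of another leg.
Either way it costs at least $y+z=w$.
So the agent pays at least $w$ to reach~$U$, at least $w$ to get back to~$h$, and $w$ for the exit edge.
Therefore
\[
\alg(B)\ge\sum_{C\in\cC}\bigl(\alg(C)+d(C)\bigr)-y+3w,
\]
and adding $d(B)=y+w$ gives~\eqref{eq:alg}.
\end{proof}

\subsection{Analysis of the Competitive Ratio}

Fix an integer $N\ge1$ and put $\rho:=4-\frac3N$.
Let $\cS_0$ be the trivial strategy, and let $\cS_{i+1}:=\cS_i[x_i]$ with $x_i:=8N\cdot K(\cS_i)$.

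\begin{lemma}\label{lem:induction}
For $0\le i\le 2N$, every completed block $B$ of $\cS_i$ satisfies
\[
\alg(B)+d(B)\ge\rho\cdot\opt(B)-\Bigl(2-\frac iN\Bigr)d(B).
\]
\end{lemma}

\begin{proof}
For $i=0$ the claim reads $2\ge\rho-2$, which is true.
Suppose it holds for some $i<2N$, and write $\delta=2-\frac iN>0$ and $K=K(\cS_i)$.
For a completed block $B$ of $\cS_{i+1}$, Lemma~\ref{lem:block} yields
\begin{align*}
\alg(B)+d(B)
&\ge\rho\sum_{C\in\cC}\opt(C)-\delta\sum_{C\in\cC}d(C)+4w
&&\text{by \eqref{eq:alg} and induction}\\
&\ge\rho\cdot\opt(B)-\delta\, d(B)+\frac{3w}{N}-2\rho K
&&\text{by \eqref{eq:d} and \eqref{eq:opt}}\\
&\ge\rho\cdot\opt(B)-\delta\, d(B)+\frac{2w}{N}
&&\text{as $\rho\le4$ and $w\ge x_i=8NK$}\\
&\ge\rho\cdot\opt(B)-\Bigl(\delta-\frac1N\Bigr)d(B)
&&\text{by \eqref{eq:d}.}
\end{align*}
This is the claim for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
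Choose $N>3/\varepsilon$, so that $\rho>4-\varepsilon$.
By Lemma~\ref{lem:induction}, the strategy $\cS_{2N}$ guarantees $\alg(B)+d(B)\ge\rho\cdot\opt(B)$.
Build $\Geight$ from this strategy.
By Lemma~\ref{lem:eight}, we have $\alg(\Geight)\ge(4-\varepsilon)\cdot\opt(\Geight)$ for all sufficiently large~$x$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:four} contains the bound of $\frac{10}{3}$ for planar graphs from~\cite{BDHK}.
Since $\opt(\Geight)\ge x$ can be made arbitrarily large, it also rules out guarantees with an additive constant.

\begin{corollary}
Let $c<4$ and let $b$ be any constant.
No deterministic algorithm satisfies $\alg(G)\le c\cdot\opt(G)+b$ on all series-parallel graphs, and hence none does so on all planar graphs.
\end{corollary}

In view of Fritsch's upper bound~\cite{Fri}, series-parallel graphs are therefore strictly harder to explore than cactus graphs.
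Our graphs have large degrees, and their weights depend on the agent's moves.
We thus do not reprove two side results of the earlier papers, namely the bound for a prescribed number of distinct weights in~\cite{BDHK} and the reduction to subcubic graphs in~\cite{Bal}.

\end{document}
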